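# Three-dimensional Ising models: critical parameters from the ε-algorithm with proven convergence

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the ε-convergence algorithm determines the critical parameters of the Ising model on the simple cubic, body-centered cubic, face-centered cubic and diamond lattices. The algorithm is applied to the low temperature expansion, grouped by the number of overturned spins. From the first 2N−1 polynomials it gives an explicit interval of width O(N^{−2/5}) that contains the critical coupling. The same table gives estimates of β and γ that converge if and only if these exponents exist. No range of coefficients has to be selected, and no value of the critical coupling is supplied. The closest earlier scheme bounds the critical coupling from one side, and we show that its error is at least of order N^{−1/4}.

## 1. Introduction

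The critical parameters of three-dimensional Ising models are known accurately from simulations and series. The simple cubic (s.c) lattice has K_c = 0.221654626(5) [1], and the accepted exponents are β ≈ 0.326 and γ ≈ 1.237 [2]. These values rest on extrapolations that have not been proved to converge.

Vismaya and Sangaranarayanan [3] used the ε-algorithm of Shanks [4] and Wynn [5] to estimate K_c, β and γ for the s.c, body-centered cubic (b.c.c), face-centered cubic (f.c.c) and diamond (d.) lattices. Their estimates depend on selected ranges of coefficients, and their exponents use simulation values of K_c. Their s.c magnetization series also required a rescaling by ln 2. A known obstacle is that the nearest singularity of such a series is usually unphysical [6].

There are few rigorous results on locating K_c. Qiu [7] has proved 0.21642 < K_c < 0.22940 for the s.c lattice by a computer-assisted argument. Shlosman [8] has shown that the critical temperature is computable. Bessis, Drouffe and Moussa [9] treated the high-field expansion as a moment problem, which leads to Padé bounds in a field.

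The closest work is that of Li, Li, Qi and Sun [10]. From the same moments they construct lower bounds that converge to K_c on the s.c lattice. They also recover the spontaneous magnetization and, assuming a power law, the specific heat exponent.

Here we obtain, for all four lattices, two-sided bounds on K_c with a rate of convergence (Theorem 1) and convergent estimates of β and γ (Theorem 2). To our knowledge, no earlier series method has been proved to do either. The results concern large orders, and they do not improve the numerical values quoted above.

## 2. Methodology

Spin configurations have weight exp(K Σ σ_uσ_v + h Σ σ_u), the first sum running over nearest-neighbour bonds. We put x = e^{−4K} and ω = tanh K. The magnetization is M(K,h), the spontaneous magnetization is M₀(K) = M(K,0+), and χ(K) is the zero-field susceptibility for K < K_c. The exponents are

$$\beta=\lim_{t\downarrow0}\frac{\ln M_0(K_c+t)}{\ln t},\qquad \gamma=-\lim_{t\downarrow0}\frac{\ln\chi(K_c-t)}{\ln t},$$

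when the limits exist.

Let D be the set of points of ℤ³ with even coordinate sum, and let c = (½,½,½). Each lattice is a union of ν translates of D and has coordination number q (Table 1). Each is vertex- and edge-transitive.

**Table 1: The four lattices**

| Lattice | Sites | q | ν |
|---|---|---|---|
| f.c.c | D | 12 | 1 |
| s.c | ℤ³ | 6 | 2 |
| d. | D ∪ (D+c) | 4 | 2 |
| b.c.c | ℤ³ ∪ (ℤ³+c) | 8 | 4 |

Besides Griffiths' inequalities, we use the following known results.

- **(a)** For h > 0 the state is unique and its truncated pair correlation is summable. The state tends to the plus state as h ↓ 0. For K < K_c, M(K,h) ≤ hχ(K) [11,12].
- **(b)** χ is finite for K < K_c, and M₀(K)² ≥ 1 − (K_c/K)² for K > K_c [13,14].
- **(c)** χ is continuous on [0,K_c), and χ(K) ≥ 1/[q(K_c−K)]. In zero field the four-spin cumulant satisfies |U₄(y₁,…,y₄)| ≤ 2 Σ_u Π_i ⟨σ_uσ_{y_i}⟩ [15].
- **(d)** The honeycomb lattice has tanh K_c = 1/√3 [16]. It is a subgraph of all four lattices, so they have tanh K_c ≤ 1/√3 and K_c < 2/3.

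The ε-table of a sequence s_j is defined by ε_{−1}^j = 0, ε_0^j = s_j and

$$\varepsilon_{k+1}^{j}=\varepsilon_{k-1}^{j+1}+\left[\varepsilon_k^{j+1}-\varepsilon_k^{j}\right]^{-1}.\tag{1}$$

## 3. Methodology for estimating critical parameters

### (A) The ε-table of the magnetization series

Grouping the low temperature expansion by the number of overturned spins gives [17]

$$M(K,h)=1-2\sum_{n\ge1}\ell_n(x)\,e^{-2nh}.\tag{2}$$

Each ℓ_n is a polynomial with ℓ_n(0) = 0. The usual series for M₀ results from setting h = 0 and collecting powers of x. We keep the grouping (2).

By the Lee–Yang theorem [18], the zeros in e^{−2h} of the partition function of a free box Λ have the form e^{iθ}. Their normalized distribution ρ_Λ converges to a probability measure ρ with ∫cos nθ dρ = −ℓ_n. With w = cos²(θ/2) and λ = sech²h, as in [9,10],

$$M=\tanh h\int\frac{d\rho}{1-\lambda w}=\tanh h\sum_{n\ge0}c_n\lambda^n,\tag{3}$$

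$$c_n=\int w^n d\rho=4^{-n}\Big[\binom{2n}{n}-2\sum_{j=1}^n\binom{2n}{n-j}\ell_j(x)\Big].$$

We apply (1) to the partial sums s_j = tanh h Σ_{n<j} c_nλⁿ, with s₀ = 0, and define

$$m_N(K,h)=\varepsilon_{2N}^{0}.$$

This is a rational function of x, and it involves only ℓ₁,…,ℓ_{2N−1}.

**Lemma 1.** For all K > 0 and h > 0,

$$\tanh^2(2Nh)\,M(K,h)\le m_N(K,h)\le M(K,h).\tag{4}$$

*Proof.* This is the classical error estimate for Padé approximants to a Stieltjes series. Put ξ = λw, so that s_j = tanh h ∫(1−ξ^j)/(1−ξ) dρ. By [4,5], ε_{2N}^0 = Σ_{j=0}^N a_j s_j, where

$$\sum_j a_j=1,\qquad \sum_j a_j(s_{i+j+1}-s_{i+j})=0\quad(0\le i<N).$$

This holds, with no vanishing denominator in (1), whenever the Hankel determinants of the first and second differences of s_j are nonzero. Up to nonzero factors these are Gram determinants for the measures ξ^j dρ and ξ^j(1−ξ)dρ. They are polynomials in x, and they do not vanish at x = 0, where ρ is uniform. Hence only finitely many x are exceptional.

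For other x, the polynomial P(ξ) = Σ a_jξ^j has P(1) = 1 and is orthogonal to all polynomials of degree below N. Since (1−P)/(1−ξ) is such a polynomial,

$$M-m_N=\tanh h\int\frac{P}{1-\xi}\,d\rho=\tanh h\int\frac{P^2}{1-\xi}\,d\rho\ \ge 0 .$$

By the same orthogonality, P minimizes the last integral among polynomials of degree at most N with value 1 at ξ = 1. Compare it with T_N(2ξ/λ−1)/T_N(2/λ−1), where T_N is the Chebyshev polynomial. Since 2/λ−1 = cosh 2h, this gives M − m_N ≤ M/cosh²(2Nh).

Thus m_N is bounded and its exceptional points are removable. Inequality (4) extends to them because M is continuous in K for h > 0. ∎

The table therefore resolves fields of order 1/N. It remains to control the effect of such a field on each side of the transition.

### (B) Analysis of the high temperature side

**(i) An infrared bound**

Let G(u,v) = ⟨σ_uσ_v⟩ − ⟨σ_u⟩⟨σ_v⟩ and g(k) = Σ_{r∈D} G(0,r)e^{ik·r}. The vectors α₁ = (0,1,1), α₂ = (1,0,1) and α₃ = (1,1,0) form a basis of D. We use θ_i = α_i·k ∈ [−π,π] as coordinates, with normalized uniform measure, and put d = max|θ_i|.

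**Lemma 2.** Suppose that h > 0, or that h = 0 and K < K_c. On all four lattices,

$$0\le g(k)\le \frac{4}{\sin^2(d/4)} .\tag{5}$$

For the s.c lattice a sharper bound is due to Fröhlich, Simon and Spencer [19]. Appendix A treats the four lattices together.

For h = 0 and K < K_c, Lemma 2 bounds the bubble diagram B = Σ_u G(0,u)². We have g ≤ χ and ∫g = 1. If g > T ≥ 16, then

$$d<4\arcsin(2/\sqrt T)\le \frac{8\pi}{3\sqrt T},$$

and this set has measure less than 19T^{−3/2}. Since g² ≤ 16g + (g²−256)₊,

$$\sum_{r\in D}G(0,r)^2=\int g^2\le16+76(\sqrt\chi-4)_+\le76\sqrt\chi .$$

The Fourier transform of G is a positive semidefinite ν×ν matrix indexed by the translates of D. By symmetry its diagonal entries all equal g, so each entry has modulus at most g. Hence

$$B\le76\,\nu\sqrt\chi .\tag{6}$$

**(ii) Distance to the critical point**

Appendix B proves the following form of the Aizenman–Graham inequality [20], valid for almost every K < K_c:

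$$\frac{d\chi}{dK}\ge\frac{q\chi(\chi-B)}{1+q\omega B}.\tag{7}$$

**Proposition 3.** For every K < K_c, K_c − K ≤ 180ν χ(K)^{−1/2}.

*Proof.* Put b = 76ν and Y = √χ. If Y < 2b, then 2.32b/Y > 1.16 > K_c, and the claim holds.

Otherwise Y ≥ 2b throughout [K,K_c). There (6) and (d) give χ − B ≥ Y²/2 and 1 + qωB ≤ 0.58qbY. Then (7) yields

$$\frac{d}{dK}\Big(-\frac1Y\Big)\ge\frac1{2.32\,b}.$$

The increment of the nondecreasing function −1/Y is at least the integral of its derivative. Hence K_c − K ≤ 2.32b/Y, and 2.32b < 180ν. ∎

**(iii) Linear response**

For K < K_c, equation (3) in a free box reads

$$M_\Lambda=\sinh h\cosh h\int\frac{d\rho_\Lambda}{(1-w)+\sinh^2h}.$$

Put I_Λ = ∫(1−w)^{−2}dρ_Λ. The first and third derivatives of M_Λ at h = 0 are

$$\chi_\Lambda=\int(1-w)^{-1}d\rho_\Lambda\qquad\text{and}\qquad 4\chi_\Lambda-6I_\Lambda .$$

By (c) the third derivative is at least −2χ⁴. Since χ_Λ ≤ χ and χ ≥ 1, it follows that

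$$I_\Lambda\le\chi^4 .\tag{8}$$

Therefore M_Λ ≥ h(χ_Λ − χ⁴sinh²h). Letting Λ grow and using (a), we obtain

$$h\chi\,(1-\chi^3\sinh^2h)\le M(K,h)\le h\chi .\tag{9}$$

### (C) Analysis of the low temperature side

Below the critical temperature, a small field can be traded for a small increase of the coupling. The proof makes an argument of Lebowitz [21] quantitative.

**Proposition 4.** Let 0 < τ ≤ 1/3, K ≥ K_c + τ and t, h > 0. If κ = 17[h/(tτ³)]^{1/2} ≤ 1, then

$$M_0(K)\le M(K,h)\le(1+\kappa)\,M_0(K+t).\tag{10}$$

*Proof.* The first inequality follows from monotonicity in h. For the second, let Γ_h and Γ₊ be the untruncated pair correlations in field h and in the zero-field plus state. Let δ = Γ_h(u,v) − Γ₊(u,v) ≥ 0 for a bond uv.

*Choice of coupling.* The pressure p satisfies 0 ≤ p(K,h) − p(K,0) ≤ h, so

$$\frac q2\int_K^{K+t}\delta\,dK'=\big[p(K',h)-p(K',0)\big]_{K}^{K+t}\le h .$$

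As q ≥ 4, some K′ ∈ [K,K+t] has δ ≤ h/(2t). We work at this K′ and write m = M₀(K′). By (b) and (d), m² ≥ τ/(K_c+τ) ≥ τ.

*Comparison of the two states.* Take independent samples σ in field h and σ′ in zero field, in a box with plus boundary. Put s_u = σ_uσ′_u. For fixed s, the law of σ is ferromagnetic with nonnegative fields. Hence

$$\sigma_u\sigma_v(1-s_us_v)(1\pm s_ys_u)$$

has nonnegative mean for every site y. Expanding and passing to infinite volume gives Lebowitz's inequality

$$|\Gamma_h(y,u)\Gamma_+(y,v)-\Gamma_h(y,v)\Gamma_+(y,u)|\le\delta .$$

The ratio Γ_h(y,·)/Γ₊(y,·) equals 1 at y. Since Γ₊ ≥ m², it changes by at most δ/m⁴ along each bond. If z is within n bonds of y, then

$$M(K',h)^2\le\Gamma_h(y,z)\le\Gamma_+(y,z)\,(1+n\delta/m^4).\tag{11}$$

*Choice of two sites.* Let Q = {Σn_iα_i : 0 ≤ n_i < L}. In any positive field, the average of G(y,z) over y,z ∈ Q equals ∫Φg, where

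$$\Phi=\prod_{i=1}^3\Big|\frac1L\sum_{n=0}^{L-1}e^{in\theta_i}\Big|^2\le1,\qquad\int\Phi=L^{-3}.$$

By (5), g ≤ 8π²/d². The region d ≤ 1/L contributes at most 24/(πL), and its complement at most 8π²/L. Letting that field decrease to zero, we find y,z ∈ Q with Γ₊(y,z) ≤ m² + 87/L. Each α_i spans at most two bonds, so we may take n = 6L in (11).

Choose L = ⌈87/(κm²)⌉ ≤ 88/(κm²). Then 87/L ≤ κm², and

$$\frac{6L\delta}{m^4}\le\frac{264\,h}{\kappa t\tau^3}\le\kappa .$$

Thus (11) gives M(K′,h) ≤ (1+κ)m. Monotonicity in the coupling completes the proof. ∎

## 4. Results and Discussion

### (A) Critical temperatures

For N ≥ 2, let K_N be any positive solution of

$$m_N(K,1/N)=N^{-1/5}.\tag{12}$$

A solution exists by (4). As K ↓ 0, the limit of the left side is at most tanh(1/N) < N^{−1/5}. As K → ∞, it is at least tanh²2 > 0.929 > N^{−1/5}.

**Theorem 1.** On each of the four lattices and for every N ≥ 2,

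$$K_N\sqrt{1-1.16\,N^{-2/5}}\ \le\ K_c\ \le\ K_N+180\,\nu\,N^{-2/5}.\tag{13}$$

In particular, |K_N − K_c| = O(N^{−2/5}).

*Proof.* If K_N > K_c, then (b), (4) and (12) give

$$1-(K_c/K_N)^2\le M_0(K_N)^2\le N^{-2/5}\coth^4 2\le1.16\,N^{-2/5}.\tag{14}$$

If K_N < K_c, then (a), (4) and (12) give

$$\chi(K_N)\ge N\,m_N(K_N,1/N)=N^{4/5},\tag{15}$$

and Proposition 3 applies. In each case the other inequality in (13) is immediate. ∎

When β and γ exist, (14) and (15) give the sharper estimate

$$|K_N-K_c|\le N^{-\min\{1/(5\beta),\,4/(5\gamma)\}+o(1)} .$$

For the accepted values of the exponents, this is about N^{−0.61}.

### (B) Critical exponents

With τ = N^{−1/5}, define

$$\beta_N=\frac{\ln m_N(K_N+2\tau,1/N)}{\ln\tau},\qquad \gamma_N=-\frac{\ln\left[N\,m_N(K_N-2\tau,1/N)\right]}{\ln\tau}.$$

With s = N^{−1/10} and m̃(K) = m_N(K,N^{−9/10}), define also

$$\tilde\beta_N=\log_2\frac{\tilde m(K_N+2s)}{\tilde m(K_N+s)},\qquad \tilde\gamma_N=\log_2\frac{\tilde m(K_N-s)}{\tilde m(K_N-2s)}.$$

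These quantities are defined for all large N and use only ℓ₁,…,ℓ_{2N−1}.

**Theorem 2.** The following hold on each of the four lattices.

(i) β_N has the same lower and upper limits as ln M₀(K_c+t)/ln t for t ↓ 0. Likewise γ_N has the same lower and upper limits as −ln χ(K_c−t)/ln t. Each sequence therefore converges exactly when its exponent exists, and then to that exponent.

(ii) Suppose that, for constants A, A′ > 0 and 0 < Δ ≤ 1,

$$M_0(K_c+t)=At^\beta\,[1+O(t^\Delta)],\qquad\chi(K_c-t)=A't^{-\gamma}\,[1+O(t^\Delta)].$$

Then β̃_N − β and γ̃_N − γ are O(N^{−Δ/10}). The value of Δ need not be known.

*Proof.* (i) By Theorem 1, |K_N − K_c| ≤ τ for large N. Proposition 4 with t = τ and h = 1/N has κ = 17N^{−1/10}. Together with (4) it gives, for large N,

$$0.9\,M_0(K_c+\tau)\le m_N(K_N+2\tau,1/N)\le2M_0(K_c+4\tau).$$

At K = K_N − 2τ, Proposition 3 gives χ = O(τ^{−2}), so χ³sinh²(1/N) = O(N^{−4/5}). Then (4) and (9) give

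$$0.9\,\chi(K_c-3\tau)\le N\,m_N(K_N-2\tau,1/N)\le\chi(K_c-\tau).$$

Take logarithms and divide by ln τ. The constant factors disappear in the limit. Since M₀ and χ are monotone and successive values of τ have ratio tending to 1, sampling at fixed multiples of τ does not alter the lower or upper limit.

(ii) Now h = s⁹, so the factor tanh²(2Nh) in (4) differs from 1 by less than any power of s. By Theorem 1, K_N − K_c = O(s⁴). Proposition 4 with τ = s/2 and t = s² has κ = O(s²). Hence, for j = 1, 2,

$$\tilde m(K_N+js)=A\,(js)^\beta\,[1+O(s^\Delta)].$$

At K = K_N − js, Proposition 3 gives χ³sinh²h = O(s^{12}). Therefore (9) gives

$$\tilde m(K_N-js)=hA'(js)^{-\gamma}\,[1+O(s^\Delta)].$$

Taking ratios proves the claim. ∎

### (C) Comparison with earlier schemes

The estimate in [10, Eq. (1.9)] is the smallest K at which Σ_{n=0}^N c_n = (N+1)^{1/4}. We call it K*_N. It converges more slowly than K_N, as we now show.

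Since (N+1)(1−w)w^{N+1} ≤ 1, the bound (8) gives, for K < K_c,

$$\sum_{n=0}^Nc_n\ge\chi-\frac{\chi^4}{N+1}.$$

By (c), there is a coupling K < K_c with χ(K) = 2(N+1)^{1/4}. If N+1 > 16⁴, the sum exceeds (N+1)^{1/4} at this coupling, while it equals 1 at K = 0. Hence K*_N < K, and (c) gives

$$K_c-K_N^*\ge\frac{1}{2q\,(N+1)^{1/4}} .$$

The improvement from N^{−1/4} to N^{−2/5} is therefore a real one, and is not merely a difference between available error bounds.

The present scheme never takes ratios of zero-field coefficients, so their unphysical singularities play no role. This bears on the factor ln 2 in [3]. The s.c coefficients tabulated there alternate in sign, so their ratios point to a singularity on the negative axis. Undoing the rescaling gives 0.41218 × ln 2 ≈ 0.2857, close to the modulus of the unphysical singularity near x = −0.285 [6]. This suggests that the agreement with the critical point was a coincidence. None of our proofs uses this observation.

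Two limitations remain. The constant 180ν is crude, so at the orders now tabulated (13) is wider than the s.c interval of [7]. Also, we do not prove that β and γ exist.

## Summary

The ε-algorithm, applied to the field-grouped low temperature series, encloses K_c in an interval of width O(N^{−2/5}) for the s.c, b.c.c, f.c.c and diamond lattices. The same table recovers β and γ whenever they exist, with power-law accuracy under the usual corrections to scaling.

## Appendix

### (A) Proof of Lemma 2

Nonnegativity holds because G is a summable covariance.

**(i) Reflections.** Call the twelve shortest vectors of D roots. For a root α and an integer n, let R be the reflection r ↦ r − (α·r − n)α. Every site has integer α·r, so R preserves each lattice.

Every bond vector e has |α·e| ≤ 1, except e = ±α on the f.c.c lattice. Thus any bond passing through the mirror joins a site to its image. This has two standard consequences, proved in symmetric boxes and preserved in the limit.

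First, ⟨F̄·RF⟩ ≥ 0 for any F depending on the spins in one closed half-space. To see this, condition on the mirror spins and write each crossing factor as cosh K + σ_uσ_{Ru} sinh K.

Second, G(u,v) ≥ G(u,Rv) when u and v lie on the same side [22]. Indeed, given the mirror spins and all sums σ_u + σ_{Ru}, the nonzero variables (σ_u − σ_{Ru})/2 on that side form a zero-field ferromagnet. Their correlations are therefore nonnegative.

**(ii) Moving along a root.** We use the spectral representation that follows from reflection positivity (compare [23]). Fix k₀ orthogonal to α, and put

$$g_n=\sum_{r\in D,\ \alpha\cdot r=n}G(0,r)e^{ik_0\cdot r}=g_{-n}.$$

Apply reflection positivity to F = Σ_r f(α·r)e^{ik₀·r}(σ_r − ⟨σ_r⟩), summed over large pieces of finitely many layers α·r ≥ 0. In the limit, this shows that the Hankel matrix (g_{n+n′}), n,n′ ≥ 0, is positive semidefinite.

Since g_n → 0, Hamburger's theorem gives g_n = ∫p^{|n|}dμ(p) for a positive measure μ on (−1,1). For sin s ≠ 0 it follows that

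$$g(k_0+s\alpha)=\int\frac{(1-p^2)\,d\mu(p)}{(1+p)^2\sin^2(s/2)+(1-p)^2\cos^2(s/2)} .$$

The denominator is at least (1−p²)|sin s|. It also lies between 2(1+p²)·min{sin²(s/2), cos²(s/2)} and 2(1+p²). Writing d_α for the distance from α·k to 2πℤ, and using the continuity of g, we obtain

$$g(k)\le\frac{1}{|\sin(\alpha\cdot k/2)|}\int_0^{2\pi}g(k+s\alpha)\frac{ds}{2\pi},\tag{A1}$$

$$g(k)\le\frac{g(k+s\alpha)}{\sin^2(d_\alpha/4)}\quad\text{for every real } s.\tag{A2}$$

**(iii) A product bound.** Apply (A1) to the orthogonal roots (1,1,0) and (1,−1,0). The double average equals Σ_{n∈ℤ} b_{|n|}e^{2ink₃}, where b_n = G(0,(0,0,2n)).

Reflections in r₁+r₃ = 2n+1 and r₃−r₁ = 2n+1 carry (0,0,2n) first to (1,0,2n+1) and then to (0,0,2n+2). By (i), b_n therefore decreases to zero from b₀ ≤ 1. Summation by parts bounds the series by 1/|sin k₃|. Hence

$$g(k)\le\frac{2}{|\cos k_1-\cos k_2|\,|\sin k_3|}.\tag{A3}$$

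**(iv) Conclusion.** Let k′ = k + sα₂ = (k₁+s, k₂, k₃+s). Since

$$2\cos k_1'\sin k_3'=\sin(k_1+k_3+2s)+\sin(k_3-k_1),$$

we can choose s with |cos k₁′ sin k₃′| ≥ ½. Replacing s by s+π if necessary, we can also arrange cos k₁′ cos k₂ ≤ 0.

Then (A3) gives g(k′) ≤ 4, and (A2) gives g(k) ≤ 4/sin²(θ₂/4). Permuting the coordinates gives the same bound with θ₁ and θ₃. ∎

### (B) Proof of inequality (7)

We work in a free box Λ in zero field, with the random current representation [15]. For S ⊂ Λ, let G_S be the correlation of the model restricted to S, set to zero when an argument is outside S. In this proof G = G_Λ, while B remains the infinite-volume bubble. Source sets are combined by symmetric difference, and weights are normalized by the corresponding partition functions.

The switching lemma [24, Lemma 2.2] concerns a current n₁ on S, a current n₂ on Λ, and sites u,v ∈ S. In any sum weighted by a function of n₁+n₂, the source pair uv may be moved from n₁ to n₂, provided we insert the indicator that n₁+n₂ connects u to v within S.

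**(i) The temperature derivative.** Take two currents on Λ with sources yu and ∅. Let W_{yu}(C) be the weight of those pairs in which the cluster of y is C. By switching,

$$\sum_CW_{yu}(C)=G(y,u),\qquad\sum_{C\ni b}W_{yu}(C)=G(y,b)G(b,u).$$

Define H(y,u;z,v) = Σ_C W_{yu}(C) G_{Λ∖C}(z,v). This is the weight of pairs with sources yuzv and ∅ in which y,u lie in one cluster and z,v in another.

Switching identifies the covariance of σ_yσ_z and σ_uσ_v with the weight of pairs having these sources and no connection from u to v. By parity, it equals H(y,u;z,v) + H(y,v;z,u). Thus X = Σ_{y,z}G(y,z) satisfies

$$\frac{dX}{dK}=\sum_{(u,v)}\sum_{y,z}H(y,u;z,v),\tag{B1}$$

where (u,v) runs over oriented bonds.

**(ii) The Simon–Lieb inequality** (compare [14]). For z ∈ S,

$$G(z,v)-G_S(z,v)\le\omega\sum_{(a,b):\,a\in S,\ b\notin S}G_S(z,a)\,G(b,v).\tag{B2}$$

By switching, the left side is the weight of a sourceless n₁ on S and an n₂ with sources zv, such that z is not connected to v within S. By parity, some bond (a,b) leaving S has odd n₂, with a connected to z within S. Changing the parity of that bond produces the factor ω. Dropping the other constraints and switching the pair za to n₁ gives (B2).

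**(iii) Combination.** Apply (B2) with S = Λ∖C and sum against W_{yu}(C). Clusters containing z contribute G(y,z)G(z,u)G(z,v). The remaining terms involve

$$\sum_{C\ni b}W_{yu}(C)\,G_{\Lambda\setminus C}(z,a).$$

This is the weight of pairs with sources yuza and ∅ in which y,u,b share one cluster and z,a share another. Conditioning instead on the second cluster C′, and switching outside it, turns this into

$$\sum_{C'}W_{za}(C')\,G_{\Lambda\setminus C'}(y,b)\,G_{\Lambda\setminus C'}(b,u)\le H(z,a;y,b)\,G(b,u).$$

We conclude that

$$G(y,u)G(z,v)\le H(y,u;z,v)+G(y,z)G(z,u)G(z,v)+\omega\sum_{(a,b)}H(z,a;y,b)\,G(b,u)G(b,v).$$

Sum over y, z and oriented bonds (u,v). Using (B1) and Σ_{(u,v)}G(b,u)G(b,v) ≤ qB, we get

$$\sum_{(u,v)}\sum_{y,z}G(y,u)G(z,v)\le(1+q\omega B)\frac{dX}{dK}+qBX .$$

Divide by |Λ|(1+qωB) and integrate over a compact interval below K_c. As Λ grows, X/|Λ| tends to χ and the left side per site tends to qχ², both boundedly. This proves (7) in integrated form. Since χ is monotone, (7) follows almost everywhere. ∎

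## References

1. A. M. Ferrenberg, J. Xu and D. P. Landau (2018) Phys. Rev. E **97** 043301.
2. A. Pelissetto and E. Vicari (2002) Phys. Rep. **368** 549.
3. M. V. Vismaya and M. V. Sangaranarayanan (2024) arXiv:2410.15785.
4. D. Shanks (1955) J. Math. and Phys. **34** 1.
5. P. Wynn (1956) Math. Tables Aids Comput. **10** 91.
6. A. J. Guttmann and I. G. Enting (1993) J. Phys. A **26** 807.
7. Z. Qiu (2026) arXiv:2611.31872.
8. S. Shlosman (2025) arXiv:2505.24750.
9. J. D. Bessis, J. M. Drouffe and P. Moussa (1976) J. Phys. A **9** 2105.
10. J. Li, Y. Li, Y. Qi and H.-Y. Sun (2026) arXiv:2612.31314.
11. R. B. Griffiths, C. A. Hurst and S. Sherman (1970) J. Math. Phys. **11** 790.
12. S. Friedli and Y. Velenik (2017) *Statistical Mechanics of Lattice Systems*, Cambridge University Press.
13. M. Aizenman, D. J. Barsky and R. Fernández (1987) J. Stat. Phys. **47** 343.
14. H. Duminil-Copin and V. Tassion (2016) Commun. Math. Phys. **343** 725.
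15. M. Aizenman (1982) Commun. Math. Phys. **86** 1.
16. D. Cimasoni and H. Duminil-Copin (2013) Electron. J. Probab. **18**, no. 44.
17. M. F. Sykes, J. W. Essam and D. S. Gaunt (1965) J. Math. Phys. **6** 283.
18. T. D. Lee and C. N. Yang (1952) Phys. Rev. **87** 410.
19. J. Fröhlich, B. Simon and T. Spencer (1976) Commun. Math. Phys. **50** 79.
20. M. Aizenman and R. Graham (1983) Nucl. Phys. B **225** 261.
21. J. L. Lebowitz (1977) J. Stat. Phys. **16** 463.
22. A. Messager and S. Miracle-Solé (1977) J. Stat. Phys. **17** 245.
23. M. Aizenman and H. Duminil-Copin (2021) Ann. Math. **194** 163.
24. M. Aizenman, H. Duminil-Copin and V. Sidoravicius (2015) Commun. Math. Phys. **334** 719.
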